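\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\cA{\mathcal A}
\def\cQ{\mathcal Q}
\def\card{\operatorname{card}}
\numberwithin{equation}{section}

\title[The dimension of fast escaping sets]{The quasiregular sine map and the
dimension of fast escaping sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A short proof is given of the theorem of Bergweiler and Tsantaris that every
number in $[1,3]$ is the Hausdorff dimension of the fast escaping set of some
quasiregular self-map of $\R^3$. The examples are obtained by gluing two iterates
of one explicit map. The proof applies in $\R^d$ for every $d\geq2$ and yields
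all values in $[1,d]$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Let $d\geq 2$. A non-constant quasiregular map $f\colon\R^d\to\R^d$ is of
\emph{transcendental type} if $|f(x)|$ does not tend to $\infty$ as
$|x|\to\infty$, where $|\cdot|$ is the Euclidean norm. Such maps play the role of
transcendental entire functions. We write $f^n$ for the iterates of $f$ and
$M^n(r,f)$ for those of the function $r\mapsto M(r,f)=\max_{|x|=r}|f(x)|$.
Taking $R$ so large that $M^n(R,f)\to\infty$, one defines the
\emph{fast escaping set} as
\[
\cA(f)=\bigcup_{L\geq0}\{x\in\R^d\colon |f^{n+L}(x)|\geq M^n(R,f)
\text{ for all } n\geq0\}.
\]
All such $R$ give the same set~\cite[Proposition~3.1]{BDF}.

The fast escaping set was introduced for entire functions by Bergweiler and
Hinkkanen~\cite{BH} and studied for quasiregular maps by Bergweiler, Drasin and
Fletcher~\cite{BDF}. It is non-empty and its components are
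unbounded~\cite{BDF}, so its Hausdorff dimension $\dim\cA(f)$ lies in $[1,d]$.
For entire functions all values in $[1,2]$ occur. As explained in~\cite{BT}, this
follows by combining~\cite{BKS,McMullen,RS,Stallard}. Bergweiler and
Tsantaris~\cite[Theorem~1.1]{BT} proved the corresponding result for
quasiregular maps of $\R^3$. Their theorem is the case $d=3$ of the following one.

\begin{theorem}\label{main}
Let $d\geq2$ and $1\leq\rho\leq d$. Then $\dim\cA(f)=\rho$ for some quasiregular
map $f\colon\R^d\to\R^d$ of transcendental type.
\end{theorem}

Our aim is to give a simple proof of this result. We keep the basic idea
of~\cite{BT}, which is to let $f$ grow faster, by one exponential, in a sparse
family of beams. Fast escaping orbits are then trapped in these beams, and the
sparseness of the family determines the dimension. In~\cite{BT} the additional
growth comes from a quasiregular map of transcendental type which is the identity
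in a half-space. This map is the outcome of a delicate construction by Nicks and
Sixsmith~\cite{NS}, and its use is what confines~\cite{BT} to $d=3$.

The new observation is that no such map is needed. We use a version $S$ of the
quasiregular sine map of Bergweiler and Eremenko~\cite{BE}, chosen so that it
retracts the hyperplane $\{x_d=0\}$ onto a cube. The space is tiled by half-beams
whose boundaries are mapped by $S$ into this hyperplane. Hence $S^3=S^2$ on these
boundaries, and we may put
\[
f=S^3\ \text{ in some half-beams},\qquad f=S^2\ \text{ in the others}.
\]
No interpolation is required. Moreover, every orbit of $f$ is a subsequence of
an orbit of $S$, so only the explicit map $S$ has to be studied. Two Lipschitz
bounds for $S$ and a count of lattice points take the place of the distortion and
density estimates in~\cite{BT}, and all values of $\rho$, including $\rho=d$, are
treated together. The covering in the upper bound is in the spirit of
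Karpi\'nska~\cite{Karpinska}; see also~\cite[Proposition~3]{BE}. For the lower
bound we distribute mass on nested sets, as in~\cite{BT,McMullen}.

Section~\ref{basic} lists the standard facts that we use. The map $f$ is
constructed in Section~\ref{prelim}, and $\dim\cA(f)$ is computed in
Section~\ref{proof}.

\section{Basic facts about quasiregular maps and Hausdorff dimension}\label{basic}
\subsection{Quasiregular maps}
A continuous map $g\colon\R^d\to\R^d$ in $W^{1,d}_{\mathrm{loc}}$ is
\emph{quasiregular} if, for some constant $K$,
\begin{equation}\label{qr}
|Dg(x)|^d\leq K\det Dg(x)\quad\text{almost everywhere}.
\end{equation}
Our maps will be locally Lipschitz, so that only~\eqref{qr} has to be checked.
Compositions of quasiregular maps are quasiregular; see~\cite{Rickman}.

\subsection{Hausdorff dimension}
We write $x=(x',x_d)\in\R^{d-1}\times\R$ and use the norm
\[
\|x\|=\|x'\|_\infty+|x_d|,\qquad\text{which satisfies}\quad
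|x|/d\leq\|x\|\leq d|x|.
\]
From now on distances, diameters, Lipschitz constants and the closed balls
$B(x,r)$ refer to this norm. This does not affect Hausdorff dimension.
Locally Lipschitz maps do not increase the dimension, and the dimension of a
countable union is the supremum of the dimensions of its members. We also need
the mass distribution principle~\cite[Proposition~4.9]{Falconer}.

\begin{lemma}\label{mass}
Let $\mu$ be a Borel probability measure on a compact set $E\subset\R^d$ and let
$C,s>0$. If $\mu(B(x,r))\leq Cr^s$ whenever $x\in E$ and $0<r<1$, then
$\dim E\geq s$.
\end{lemma}

\section{Preliminaries for the proof of Theorem~\ref{main}}\label{prelim}
\subsection{The sine map}
On $T_0=[-1,1]^{d-1}\times[0,\infty)$ we define
\begin{equation}\label{defS}
S(x)=e^{x_d}\bigl(x',m(x)\bigr),\qquad\text{where}\quad
m(x)=\min\{x_d,\,1-\|x'\|_\infty\}.
\end{equation}
(For $d=3$ and $x_3\geq1$ this is the variant of the Zorich map
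used in~\cite[Section~5]{NS}.) As $m$ vanishes on $\partial T_0$, the map $S$
sends $\partial T_0$ into the hyperplane $H=\{x_d=0\}$.

Let $\Gamma$ be the group generated by the reflections in the faces of $T_0$. The
sets $\gamma(T_0)$ with $\gamma\in\Gamma$ tile $\R^d$, and we call them
\emph{half-beams}. As in~\cite{BE}, we extend $S$ by reflection: for $x\in T_0$
we let $S(\gamma(x))$ be $S(x)$ if $\gamma$ preserves orientation, and the mirror
image of $S(x)$ in $H$ otherwise. Since $S(\partial T_0)\subset H$, this defines a
continuous map $S\colon\R^d\to\R^d$. The vectors in $4\Z^{d-1}\times\{0\}$ are
periods of $S$. Note that the elements of $\Gamma$ preserve distances as well as
$|x_d|$.

\begin{lemma}\label{sine}
The map $S$ is quasiregular and has the following properties.
\begin{itemize}
\item[$(a)$] There is $C_0\geq1$ such that, for all $t\geq0$, the map $S$ is
$C_0e^t$-Lipschitz on $\{|x_d|\leq t+1\}$.
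\item[$(b)$] $S(H)$ is bounded, and $S^3=S^2$ on the boundary of every half-beam.
\item[$(c)$] $\|S(x)\|\leq\exp|x_d|\leq\exp\|x\|$ for all $x$. For $t\geq2$ the
image of $[-1,1]^{d-1}\times[t-1,t+1]$ is
$\{y\colon y_d\geq0,\ e^{t-1}\leq\|y\|\leq e^{t+1}\}$.
\item[$(d)$] If $x,y$ lie in the same half-beam and
$\|S(x)\|,\|S(y)\|\geq r\geq3$, then
\[
\|x-y\|\leq\frac3r\,\|S(x)-S(y)\|.
\]
\item[$(e)$] $\dim S^{-1}(X)\leq\dim X$ for all $X\subset\R^d$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly $S$ is locally Lipschitz. With $\nabla'$ denoting the gradient in $x'$,
we have
\[
DS(x)=e^{x_d}\begin{pmatrix} I& x'\\ \nabla'm& m+\partial_dm\end{pmatrix}
\]
almost everywhere in $T_0$. The last matrix has bounded entries. Its determinant
is $m+\partial_dm-x'\cdot\nabla'm$, which equals $1+x_d$ where $m=x_d$ and equals
$1$ where $m=1-\|x'\|_\infty$. By reflection, $|DS(x)|\leq Ce^{|x_d|}$ and
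$\det DS(x)\geq e^{d|x_d|}$ almost everywhere in $\R^d$, with a constant $C$.
This gives~\eqref{qr} and~$(a)$.

By~\eqref{defS}, $S$ is the identity on $[-1,1]^{d-1}\times\{0\}$, and by
reflection it maps $H$ onto this cube. Thus $S^2=S$ on $H$. Since the boundary of
every half-beam is mapped into $H$, we obtain~$(b)$.

The first claim in $(c)$ holds since $0\leq m(x)\leq1-\|x'\|_\infty$ in $T_0$.
Let $T_0^+$ be the part of $T_0$ where $m(x)=1-\|x'\|_\infty$. It contains all
$x\in T_0$ with $x_d\geq1$. For $y\neq0$ put
\[
\Lambda(y)=\left(\frac{y'}{\|y\|},\,\log\|y\|\right).
\]
For $x\in T_0^+$ we have $\|S(x)\|=e^{x_d}$ and hence $\Lambda(S(x))=x$.
Conversely, if $y_d\geq0$ and $\|y\|\geq e$, then $\Lambda(y)\in T_0^+$ and
$S(\Lambda(y))=y$. This proves the second claim in~$(c)$.

In $(d)$ we may assume that $x,y\in T_0$. Then $x,y\in T_0^+$ by $(c)$, so that
$x=\Lambda(p)$ and $y=\Lambda(q)$ with $p=S(x)$ and $q=S(y)$. Now $(d)$ follows from
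\[
\|\Lambda(p)-\Lambda(q)\|
\leq\frac{\|p'-q'\|_\infty}{\|p\|}
+\|q'\|_\infty\left|\frac1{\|p\|}-\frac1{\|q\|}\right|
+\left|\log\frac{\|p\|}{\|q\|}\right|,
\]
since each of the three terms is at most $\|p-q\|/r$.

Finally, $S$ is inverted on $T_0^+$ by the locally Lipschitz map $\Lambda$. On the
rest of $T_0$ it agrees with $x\mapsto e^{x_d}x$, a diffeomorphism of
$\{x_d>-1\}$ onto its image. So $S^{-1}(X)$ is a countable union of locally
Lipschitz images of subsets of $X$, and $(e)$ follows.
\end{proof}

\subsection{Definition of \texorpdfstring{$f$}{f}}
Fix $\rho\in[1,d]$ and put $\alpha=(\rho-1)/(d-1)\in[0,1]$. With
$\N_0=\{0,1,2,\dots\}$, let $P=\{\lfloor k^{1/\alpha}\rfloor\colon k\in\N_0\}$ if
$\alpha>0$ and $P=\{0\}$ if $\alpha=0$. We set
\[
T=\bigcup_{p\in P^{d-1}}\bigl(T_0+(4p,0)\bigr)
\qquad\text{and}\qquad
f(x)=\begin{cases} S^3(x)&\text{if } x\in T,\\ S^2(x)&\text{if } x\notin T.\end{cases}
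\]
By Lemma~\ref{sine}\,$(b)$, on each closed half-beam $f$ agrees with one of the
locally Lipschitz quasiregular maps $S^2$ and $S^3$. Thus $f$ is locally Lipschitz
and satisfies~\eqref{qr}. It is non-constant and bounded on $H$, so it is a
quasiregular map of transcendental type.

Every point of $T$ is within distance $3$ of the set
\[
V=4\,(P^{d-1}\times\N_0).
\]
The next lemma contains what we need to know about the size of $V$.

\begin{lemma}\label{count}
For $x\in\R^d$ and $r\geq1$ we have
\begin{equation}\label{upcount}
\card(V\cap B(x,r))\leq3^dr^\rho.
\end{equation}
For $R\geq8$ the set $V_R=\{v\in V\colon\|v'\|_\infty\leq R,\ R/2\leq v_d\leq R\}$
satisfies
\begin{equation}\label{lowcount}
\card V_R\geq4^{-d-1}R^\rho.
\end{equation}
\end{lemma}

\begin{proof}
We claim that if $t\geq0$ and $r\geq1$, then
\[
\card(P\cap[0,r])\geq r^\alpha\quad\text{and}\quad
\card(P\cap[t,t+r])\leq3r^\alpha.
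\]
This is trivial for $\alpha=0$. For $0<\alpha\leq1$ the numbers
$\lfloor k^{1/\alpha}\rfloor$ are distinct, which gives the first inequality. The
second one holds since $\lfloor k^{1/\alpha}\rfloor\in[t,t+r]$ implies that
$t^\alpha\leq k\leq(t+2r)^\alpha\leq t^\alpha+2r^\alpha$.

Counting coordinate by coordinate, we see that the left side
of~\eqref{upcount} is at most $(3r^\alpha)^{d-1}\cdot3r$, while that
of~\eqref{lowcount} is at least $(R/4)^{\alpha(d-1)}\cdot R/16$. It remains to
note that $\alpha(d-1)+1=\rho\leq d$.
\end{proof}

\subsection{Characterization of \texorpdfstring{$\cA(f)$}{A(f)}}
We denote the $k$-th iterate of the exponential function by $\exp^k$.

\begin{lemma}\label{char}
A point belongs to $\cA(f)$ if and only if its orbit under $f$ contains a point
$x$ such that $\|f^n(x)\|\geq\exp^{3n}(1)$ for all $n\geq0$.
\end{lemma}

\begin{proof}
Since $T_0\subset T$, we have $f(0,r)=(0,\exp^3(r))$ for $r\geq1$. Together with
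Lemma~\ref{sine}\,$(c)$ this shows that
\[
\exp^3(r)\leq M(r,f)\leq d\exp^3(r)\leq\exp^3(r+1)-1
\]
for large $r$. For large $R\geq d$ induction gives
$\exp^{3n}(R)\leq M^n(R,f)\leq\exp^{3n}(R+1)-1$. Choose $l$ with
$\exp^{3l}(1)\geq d(R+1)$. As $\exp^k(dr)\geq d\exp^k(r)$ for $r\geq1$, we obtain
\[
d\exp^{3n}(1)\leq M^n(R,f)\leq\frac1d\exp^{3(n+l)}(1)\quad\text{for all } n\geq0.
\]
The conclusion follows since $|x|/d\leq\|x\|\leq d|x|$.
\end{proof}

For $a<b$ let $X(a,b)$ be the set of all $y\in\R^d$ such that
\[
S^{3k}(y)\in T\quad\text{and}\quad\exp^k(a)\leq\|S^k(y)\|\leq\exp^k(b)
\qquad\text{for all } k\geq0.
\]

\begin{lemma}\label{trap}
If $x\in\cA(f)$, then $S^N(x)\in X(a,b)$ for some $N\geq0$ and some rational
numbers $a,b$ with $3\leq a<b<e^a$.
\end{lemma}

\begin{proof}
The orbit of $x$ under $f$ is contained in its orbit under $S$. By
Lemma~\ref{char} we may therefore assume that $\|f^n(x)\|=\exp^{3n}(u_n)$ with
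$u_n\geq1$ for all $n$. Lemma~\ref{sine}\,$(c)$ shows that $u_{n+1}\leq u_n$. If
$f^n(x)\notin T$, it even gives $\exp(u_{n+1})\leq u_n$ and thus
$u_{n+1}\leq u_n-1$. Hence $(u_n)$ decreases to a limit $u\geq1$, and
$f^n(x)\in T$ for all large $n$.

Fix $n$ so large that $f^j(x)\in T$ for all $j\geq n$, that $u_n<e^u$, and that
$c:=\exp^{3n}(u)>3$. Then $y=f^n(x)$ satisfies $c\leq\|y\|<e^c$. For all $j\geq0$
the point $S^{3j}(y)=f^{n+j}(x)$ lies in $T$ and has norm at least $\exp^{3j}(c)$.
Since $\|S^{3j}(y)\|\leq\exp^{3j-k}(\|S^k(y)\|)$ for $k\leq3j$, we find that
\[
\exp^k(c)\leq\|S^k(y)\|\leq\exp^k(\|y\|)\quad\text{for all } k\geq0.
\]
Now take rational numbers $a<c$ and $b>\|y\|$ sufficiently close to $c$ and
$\|y\|$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}
\subsection{The upper bound}
By Lemma~\ref{trap} and Lemma~\ref{sine}\,$(e)$, the inequality
$\dim\cA(f)\leq\rho$ will follow once we show that $X=X(a,b)$ has dimension at
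most $\rho$ whenever $3\leq a<b<e^a$. Write $a_k=\exp^k(a)$ and $b_k=\exp^k(b)$,
and let $k$ be a positive multiple of~$3$.

To each $y\in X$ we assign half-beams containing $y,S(y),\dots,S^{k-1}(y)$ and a
point $v\in V$ with $\|S^k(y)-v\|\leq3$. The latter exists since $S^k(y)\in T$, and
it satisfies
\[
a_k/2\leq\|v\|\leq2\|S^k(y)\|.
\]
Each of the half-beams meets $B(0,b_{k-1})$, so there are at most
$(2b_{k-1})^{dk}$ possible sequences of half-beams.

Suppose that $y,z\in X$ are assigned the same half-beams and the same~$v$. We apply
Lemma~\ref{sine}\,$(d)$, first $k-1$ times with $r=3$ and then once with
$r=\|v\|/2$, and obtain
\[
\|y-z\|\leq\|S^{k-1}(y)-S^{k-1}(z)\|\leq\frac{36}{\|v\|}\leq\frac{72}{a_k}.
\]
Grouping the points of $X$ according to the data assigned to them, we thus cover
$X$ by sets whose diameters tend to $0$ uniformly as $k\to\infty$. Let $s>\rho$.
By~\eqref{upcount}, at most $3^d(2^ja_k)^\rho$ points $v\in V$ satisfy
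$2^{j-1}a_k\leq\|v\|\leq2^ja_k$. Hence the sum of the $s$-th powers of the
diameters is at most
\begin{equation}\label{sum}
(2b_{k-1})^{dk}\sum_{j=0}^\infty3^d(2^ja_k)^\rho
\left(\frac{36}{2^{j-1}a_k}\right)^{s}
=C\,(2b_{k-1})^{dk}a_k^{\rho-s},
\end{equation}
where $C$ does not depend on $k$. The logarithm of the right side is
\[
\log C+dk(b_{k-2}+\log2)-(s-\rho)a_{k-1}.
\]
The numbers $\delta_j=a_{j+1}-b_j$ satisfy $\delta_0=e^a-b>0$ and
$\delta_{j+1}=e^{b_j}(e^{\delta_j}-1)\geq2\delta_j$. Thus
$a_{k-1}/b_{k-2}=\exp\delta_{k-3}\geq2^{k-3}\delta_0$. It follows that~\eqref{sum}
tends to $0$ as $k\to\infty$. So $\dim X\leq s$ for every $s>\rho$, as required.

\subsection{Nested sets}
Let $\cQ$ be the family of cubes $Q=v+[-1,1]^d$ with $v\in V$ and $v_d\geq4$.
Each of them lies in one of the half-beams forming $T$, and distinct cubes have
distance at least $2$. For $Q\in\cQ$ with centre $v$ we put
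$R=R(Q)=\exp v_d>50$, and we call the cubes in $\cQ$ with centre in $V_R$ the
\emph{successors} of $Q$. Every point $y$ in a successor of $Q$ satisfies
\begin{equation}\label{succ}
\exp(v_d-1)\leq\frac R2-1\leq y_d\leq\|y\|\leq2R+2\leq\exp(v_d+1).
\end{equation}
By Lemma~\ref{sine}\,$(c)$ and periodicity, $S(Q)$ thus contains all successors
of $Q$.

A \emph{chain} is a finite or infinite sequence $Q_0,Q_1,\dots$ in which
$Q_0=[-1,1]^{d-1}\times[3,5]$ and each $Q_{j+1}$ is a successor of $Q_j$.
By~\eqref{succ} and induction,
\begin{equation}\label{height}
Q_j\subset\{y\colon y_d\geq\exp^j(3)\}.
\end{equation}
With a finite chain we associate the set
\[
[Q_0,\dots,Q_n]=\{x\colon S^j(x)\in Q_j\text{ for }0\leq j\leq n\}.
\]
It is compact, and it is non-empty since $Q_{j+1}\subset S(Q_j)$. Its diameter is
at most $4\cdot2^{-n}$, by Lemma~\ref{sine}\,$(d)$ with $r=6$. For fixed $n$ there
are finitely many such sets, and they are pairwise disjoint. Let $E_n$ be their
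union and let $E=\bigcap_{n\geq0}E_n$.

Each $x\in E$ determines an infinite chain with $S^j(x)\in Q_j\subset T$ for
all~$j$. Hence $f^n(x)=S^{3n}(x)$ for all $n$, and so $E\subset\cA(f)$
by~\eqref{height} and Lemma~\ref{char}.

We give $[Q_0]$ mass $1$ and divide the mass of each $[Q_0,\dots,Q_n]$ equally
among the sets $[Q_0,\dots,Q_n,Q]$, where $Q$ runs through the successors of $Q_n$.
In the usual way~\cite[Proposition~1.7]{Falconer} this defines a Borel probability
measure $\mu$ on the compact set $E$. By~\eqref{lowcount},
\begin{equation}\label{cyl}
\mu([Q_0,\dots,Q_n])\leq\prod_{j=0}^{n-1}\frac{4^{d+1}}{R(Q_j)^\rho}.
\end{equation}

\subsection{The lower bound}
Let $x\in E$, let $(Q_j)$ be its chain, and let $0<r<1$. Put $D_0=1$ and
$D_{j+1}=C_0R(Q_j)D_j$, and choose $n\geq1$ such that
\[
D_{n-1}r<1\leq D_nr.
\]
Let $y\in E\cap B(x,r)$. Suppose that $\|S^j(y)-S^j(x)\|\leq D_jr$ for some $j<n$,
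as is the case for $j=0$. Since $D_jr<1$, the cube in $\cQ$ that contains
$S^j(y)$ must be $Q_j$. By Lemma~\ref{sine}\,$(a)$, the map $S$ is
$C_0R(Q_j)$-Lipschitz on $Q_j$, so $\|S^{j+1}(y)-S^{j+1}(x)\|\leq D_{j+1}r$.

By induction, $y\in[Q_0,\dots,Q_{n-1},Q]$ for some successor $Q$ of $Q_{n-1}$
whose centre is within distance $D_nr+2\leq3D_nr$ of $S^n(x)$.
By~\eqref{upcount} there are at most $9^d(D_nr)^\rho$ such cubes $Q$.
By~\eqref{cyl} each of the corresponding sets has measure at most
$C_1^nD_n^{-\rho}$, where $C_1=4^{d+1}C_0^\rho$. Therefore
\[
\mu(B(x,r))\leq9^dC_1^nr^\rho.
\]

Let $0<\varepsilon<1$. Since $r<1/D_{n-1}$, and since $R(Q_j)\geq\exp^j(3)$
by~\eqref{height}, we have
\[
C_1^nr^\varepsilon\leq C_1\prod_{j=0}^{n-2}\frac{C_1}{(\exp^j(3))^\varepsilon}.
\]
The factors in this product tend to $0$ as $j\to\infty$, so the right side is
bounded by a constant $C_2$ independent of $x$ and $r$. Thus
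$\mu(B(x,r))\leq9^dC_2r^{\rho-\varepsilon}$, and Lemma~\ref{mass} gives
$\dim\cA(f)\geq\dim E\geq\rho-\varepsilon$. Letting $\varepsilon\to0$ and
recalling the upper bound, we obtain $\dim\cA(f)=\rho$.\qed

\end{document}
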